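# Deciding finiteness of bosonic dynamical Lie algebras: The case of arbitrary polynomial controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Lie algebra generated by the drift and the controls of a bosonic Hamiltonian, when these are arbitrary polynomials in the creation and annihilation operators. We solve three problems. (i) For any number of modes and any confining drift, controls of degree at most $D\ge2$ generate a finite-dimensional algebra if and only if no nested commutator exceeds degree $2D-2$. The bound is sharp and makes finiteness decidable. It covers all free Hamiltonians with positive frequencies, resonant or not, as well as Kerr and Bose–Hubbard drifts and, with a weighted degree, anharmonic oscillators. (ii) For non-resonant or tunable frequencies we give a necessary and sufficient criterion that can be read off the controls. (iii) For one mode we drop every assumption on the drift and improve the bound to $D$. We also prove the conjecture of Heib, Goia, Baghiyan, Zeier and Bruschi on solvable subalgebras, which completes their single-mode classification.

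## Introduction

A driven bosonic system is described by a Hamiltonian $H+\sum_j c_j(t)H_j$, where the drift $H$ and the controls $H_j$ are hermitian polynomials in creation and annihilation operators. The Wei–Norman method [1] reduces its evolution to finitely many scalar differential equations, provided that $iH$ and the $iH_j$ generate a finite-dimensional Lie algebra. Computing commutators will eventually confirm that such an algebra is finite dimensional. Without a stopping rule, however, the computation can never establish the opposite. This leads to the question:

> **Q**: *Can one decide, from the drift and the controls, whether they generate a finite-dimensional Lie algebra?*

Bruschi, Xuereb and Zeier [2] answered it when all frequencies are independently tunable and every control is a single skew-hermitian monomial. Heib, Goia, Baghiyan, Zeier and Bruschi [3] studied one mode. Their core result treats polynomial controls with a free drift. They also classified the nilpotent and the non-solvable subalgebras, and conjectured the list of the remaining ones.

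The strongest multi-mode result known to us is due to Heib, Zeier and Bruschi [4]. It allows free Hamiltonians with arbitrary positive frequencies, together with monomial controls. For polynomial controls it gives only a sufficient condition. Even for monomials, its algorithm can leave a residual algebra of undetermined dimension, which commutes with the free Hamiltonians. Motivated by such commutants, Heib [5] classified the finite-dimensional subalgebras of the enveloping algebra of $\mathfrak{sl}(2,\mathbb C)$. A related algorithm for planar vector fields appears in [6].

Here we answer Q for arbitrary polynomial controls, any number of modes and any confining drift. For one mode we answer it without restriction.

Detecting infinite dimension through the growth of degrees goes back to Igusa [7]. In [2, 3] it is done by constructing explicit chains of commutators. We instead measure the degree of an operator by the growth of its norm in the Gibbs state at high temperature. The Kubo–Martin–Schwinger (KMS) identity [8] then bounds the degrees in every finite-dimensional algebra. Gibbs states have been used before to constrain the abstract structure of Lie algebras [9, 10]. To our knowledge, their use for bounding degrees is new.

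Section I states our aims and Section II fixes the formalism. Sections III, IV and V treat confining drifts, non-resonant free drifts and the single mode. Section VI discusses sharpness and limitations, and Section VII concludes. The analytic input is proved in Appendix A.

## I. Scope of this work

We divide Q into three parts.

> **Q1**: *In the presence of a confining drift, does the degree of the controls bound the degrees in a finite-dimensional algebra?*

> **Q2**: *For generic frequencies, which polynomial controls generate a finite-dimensional algebra together with the free Hamiltonian?*

> **Q3**: *For one mode and an arbitrary drift, when is the algebra finite dimensional, and which algebras occur?*

Theorem 7 answers Q1 and is our main result. Corollary 8 turns it into a decision procedure, and Corollary 9 settles the residual case of [4]. Theorem 11 answers Q2, and its one-mode case is the core result of [3]. Theorems 13 and 14 answer Q3. These last two theorems build on the complex classification of Rausch de Traubenberg, Slupinski and Tanasa [11].

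## II. Background formalism

### A. The Weyl algebra and its degree

Let $A_n$ be the complex Weyl algebra generated by $a_j,a_j^\dagger$ with $[a_j,a_k^\dagger]=\delta_{jk}$. Put
$$N_j=a_j^\dagger a_j,\qquad q_j=(a_j+a_j^\dagger)/\sqrt2,\qquad p_j=i(a_j^\dagger-a_j)/\sqrt2 .$$
The skew-hermitian elements form the real Lie algebra $\hat A_n$. We write $\langle\mathcal G\rangle_{\rm Lie}$ for the real Lie algebra generated by $\mathcal G\subseteq\hat A_n$. The complexification of a subalgebra $\mathfrak g\subseteq\hat A_n$ is $\mathfrak g\oplus i\mathfrak g\subseteq A_n$, which is stable under $\dagger$.

As in [2, 3], the *monomials* of $\hat A_n$ are the non-zero elements $i(M+M^\dagger)$ and $M^\dagger-M$, where $M$ is a normal-ordered product of creation and annihilation operators.

**Definition 1** (Degree). Fix positive integers $u_j,v_j$ and give $q^\mu p^\nu$ the degree $u\cdot\mu+v\cdot\nu$. The *degree* of $X\in A_n$ is the largest degree in its expansion, with $\deg0=-\infty$. The terms of that degree, read as a function on $\mathbb R^{2n}$, form the *leading symbol* $\sigma(X)$. We write $\hat A_n^{\le d}$ for the skew-hermitian elements of degree at most $d$, and set $\kappa:=\min_j(u_j+v_j)$.

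The *standard degree* has $u_j=v_j=1$ and $\kappa=2$. For any weights, the commutation relations give
$$\sigma(XY)=\sigma(X)\sigma(Y),\qquad \sigma(X^\dagger)=\overline{\sigma(X)},\qquad \deg[X,Y]\le\deg X+\deg Y-\kappa. \tag{1}$$
In particular, $A_n$ has no zero divisors.

### B. Confining Hamiltonians and their Gibbs states

**Definition 2** (Confining Hamiltonian). A hermitian $H\in A_n$ of degree $m>0$ is *confining* if $\sigma(H)>0$ on $\mathbb R^{2n}\setminus\{0\}$.

**Example 3.** The following Hamiltonians are confining.

- Every free Hamiltonian $\sum_j\omega_jN_j+c$ with all $\omega_j>0$, for the standard degree.
- Every Kerr or Bose–Hubbard Hamiltonian $\sum_jU_jN_j^2+H'$ with all $U_j>0$ and $H'$ hermitian of degree at most three, for the standard degree.
- Every $\sum_jp_j^2+V(q)$, where $V$ is real of degree $2k$ with positive definite leading part, for the weights $u_j=1$, $v_j=k$.

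We write $f\asymp g$ if $f/g$ stays between two positive constants as $\beta\to0$.

**Proposition 4.** *Let $H$ be confining of degree $m$, and let $0<\beta\le1$. The Gibbs state*
$$\langle X\rangle_\beta=\operatorname{Tr}(e^{-\beta H}X)/\operatorname{Tr}e^{-\beta H}$$
*is defined on all of $A_n$, and $(X,Y)_\beta:=\langle X^\dagger Y\rangle_\beta$ is an inner product. Moreover:*

*(a) Every $X\ne0$ has norm $\|X\|_\beta\asymp\beta^{-(\deg X)/m}$.*

*(b) If $[H,X]=\lambda X$ with $\lambda\in\mathbb R$, then for all $Y\in A_n$*
$$\langle[Y,X]\rangle_\beta=(1-e^{-\beta\lambda})\,\langle YX\rangle_\beta. \tag{2}$$

Part (a) is a standard kind of semiclassical estimate, and part (b) is the KMS identity. Both are proved in Appendix A.

## III. Finite-dimensional Lie algebras containing a confining Hamiltonian

### A. Preliminary results

In this subsection, $L\subseteq A_n$ is a finite-dimensional complex Lie algebra that is stable under $\dagger$ and contains a confining $H$ of degree $m$. The elements of *frequency* $\lambda$ form the space
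$$L_\lambda:=\{X\in L:[H,X]=\lambda X\}.$$
For real $\lambda,\mu$ one has $L_\lambda^\dagger=L_{-\lambda}$ and $[L_\lambda,L_\mu]\subseteq L_{\lambda+\mu}$.

**Lemma 5.** *(a) One has $L=\bigoplus_{\lambda\in\mathbb R}L_\lambda$, and each component of an element $X\in L$ has degree at most $\deg X$.*

*(b) If $K\in L_0$ and $X\in L$, then $\deg[K,X]\le\deg X$.*

*Proof.* Let $K\in L_0$ be hermitian. By (2) with $\lambda=0$, the factor $K$ can be moved cyclically inside the Gibbs state. Hence
$$(X,[K,Y])_\beta=\langle X^\dagger KY\rangle_\beta-\langle KX^\dagger Y\rangle_\beta=([K,X],Y)_\beta .$$
Thus $\operatorname{ad}K$ is self-adjoint on the finite-dimensional space $L$ for every $\beta$. It is therefore diagonalizable with real eigenvalues, and its eigenspaces are orthogonal for every $\beta$.

Decompose $X=\sum_\mu X_\mu$ along these eigenspaces. The decomposition does not depend on $\beta$, and $\|X_\mu\|_\beta\le\|X\|_\beta$. Letting $\beta\to0$, Proposition 4(a) gives $\deg X_\mu\le\deg X$.

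The choice $K=H$ proves (a). Since $[K,X]=\sum_\mu\mu X_\mu$, claim (b) holds for hermitian $K$. These elements span $L_0$. ∎

The next lemma is the key step. It shows that the largest degree among elements of non-zero frequency cannot be reached by commuting elements of lower degree.

**Lemma 6.** *Suppose $L\neq L_0$, and let $d$ be the largest degree that occurs in the spaces $L_\lambda$ with $\lambda\ne0$. Then*
$$M:=L_0\oplus\bigoplus_{\lambda\ne0}\{X\in L_\lambda:\deg X\le d-1\}$$
*is a proper Lie subalgebra of $L$.*

*Proof.* The space $M$ is proper by the choice of $d$, and $[L_0,M]\subseteq M$ by Lemma 5(b). It remains to consider $W=[U,V]$, where $U\in L_\lambda$ and $V\in L_\mu$ have degree at most $d-1$ and $\lambda,\mu\ne0$. If $\lambda+\mu=0$, then $W\in L_0$.

Assume $\lambda+\mu\ne0$ and $W\notin M$, so that $\deg W=d$. The Jacobi identity reads
$$[W^\dagger,W]=[[W^\dagger,U],V]-[[W^\dagger,V],U].$$
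Applying (2) to each of the three terms gives
$$(1-e^{-\beta(\lambda+\mu)})\|W\|_\beta^2=(1-e^{-\beta\mu})\langle[W^\dagger,U]V\rangle_\beta-(1-e^{-\beta\lambda})\langle[W^\dagger,V]U\rangle_\beta. \tag{3}$$
By Proposition 4(a), the modulus of the left-hand side is $\asymp\beta^{1-2d/m}$.

The elements $[W^\dagger,U]\in L_{-\mu}$ and $[W^\dagger,V]\in L_{-\lambda}$ have non-zero frequency, so their degrees are at most $d$. By the Cauchy–Schwarz inequality and Proposition 4(a), the right-hand side of (3) is $O(\beta^{1-(2d-1)/m})$. The two estimates contradict each other as $\beta\to0$. ∎

### B. Core result

Given a drift $H$ and a set of controls $\mathcal G\subseteq\hat A_n$, define the real vector spaces
$$\mathcal W_0:=\operatorname{span}\mathcal G,\qquad \mathcal W_{k+1}:=\mathcal W_k+\operatorname{span}\{[x,w]:x\in\{iH\}\cup\mathcal G,\ w\in\mathcal W_k\}. \tag{4}$$
Their union is the ideal generated by $\mathcal G$ in $\mathfrak g:=\langle\{iH\}\cup\mathcal G\rangle_{\rm Lie}$. Consequently $\mathfrak g=\mathbb R\,iH+\bigcup_k\mathcal W_k$, and the union contains every nested commutator.

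**Theorem 7** (Core result). *Let $H\in A_n$ be confining, let $\mathcal G\subseteq\hat A_n^{\le D}$, and put $D^*:=\max\{D,\,2D-\kappa\}$. Then $\mathfrak g=\langle\{iH\}\cup\mathcal G\rangle_{\rm Lie}$ is finite dimensional if and only if*
$$\mathcal W_k\subseteq\hat A_n^{\le D^*}\quad\text{for all }k.$$
*For the standard degree and $D\ge2$, the bound is $D^*=2D-2$, whatever the number of modes and the drift.*

*Proof.* The condition is sufficient because $\hat A_n^{\le D^*}$ is finite dimensional.

Conversely, let $\mathfrak g$ be finite dimensional and put $L=\mathfrak g\oplus i\mathfrak g$. By Lemma 5(a), the frequency components of the controls lie in $L$ and have degree at most $D$.

We first show that every element of $L_\lambda$ with $\lambda\neq0$ has degree at most $D$. Otherwise the number $d$ of Lemma 6 would exceed $D$. The proper subalgebra $M$ would then contain $H$ and $\mathcal G$, which generate $L$. This is impossible.

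Now consider the space
$$I:=\{K\in L_0:\deg K\le D^*\}\oplus\bigoplus_{\lambda\ne0}L_\lambda .$$
It contains $\mathcal G$, and all its elements have degree at most $D^*$. We claim that $I$ is an ideal of $L$. Take $X\in L_\lambda$ and $Y\in I\cap L_\mu$.

- If $\lambda+\mu\ne0$, then $[X,Y]\in L_{\lambda+\mu}\subseteq I$.
- If $\lambda=-\mu\ne0$, then $[X,Y]\in L_0$ has degree at most $2D-\kappa$, by (1) and the previous paragraph.
- If $\lambda=\mu=0$, then $\deg[X,Y]\le\deg Y\le D^*$ by Lemma 5(b).

Hence $I$ is an ideal containing $\mathcal G$, so it contains every $\mathcal W_k$. ∎

**Corollary 8** (Decision procedure). *Let $H$ be confining and $\mathcal G$ finite, with coefficients that admit exact arithmetic, such as algebraic numbers. Put $B:=\dim\hat A_n^{\le D^*}$. Finiteness of $\dim\mathfrak g$ can be decided with at most $(|\mathcal G|+1)B$ commutators, each followed by a test of linear dependence. For the standard degree, $B=\binom{2n+D^*}{D^*}$, which is polynomial in $n$ for fixed $D$.*

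*Proof.* Start with a list that is a basis of $\mathcal W_0$. Commute each listed element once with each element of $\{iH\}\cup\mathcal G$. If a result has degree greater than $D^*$, stop: $\mathfrak g$ is infinite dimensional by Theorem 7. Otherwise append the result if it is independent of the list.

The list never has more than $B$ elements. If it is exhausted, it spans $\bigcup_k\mathcal W_k$, and $\mathfrak g$ is finite dimensional. ∎

The residual algebras of [4] commute with a free Hamiltonian. For such algebras we obtain a stronger statement.

**Corollary 9** (Conserved controls). *Let $\mathcal G\subseteq\hat A_n^{\le D}$ be a finite set whose elements commute with a confining $H$, and let $\mathfrak h=\langle\mathcal G\rangle_{\rm Lie}$.*

*(a) The algebra $\mathfrak h$ is finite dimensional if and only if $\mathfrak h\subseteq\hat A_n^{\le D}$. In that case $\deg[x,y]\le\min\{\deg x,\deg y\}$ for all $x,y\in\mathfrak h$.*

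*(b) Suppose the degree is standard and $\mathcal G$ consists of monomials. Then $\mathfrak h$ is finite dimensional if and only if each monomial of degree at least three in $\mathcal G$ commutes with all of $\mathcal G$.*

*Proof.* (a) Let $\mathfrak h$ be finite dimensional. The algebra $L=\mathbb CH+\mathfrak h+i\mathfrak h$ equals $L_0$. Lemma 5(b), applied in both orders, gives the inequality, and hence $\mathfrak h\subseteq\hat A_n^{\le D}$. The converse is clear.

(b) By [2, Lemma 36], two monomials $x,y$ either commute or satisfy $\deg[x,y]=\deg x+\deg y-2$. If $\deg x\ge3$, the second alternative gives $\deg[x,y]>\deg y$. By (a), it is then excluded when $\mathfrak h$ is finite dimensional. Conversely, if the stated condition holds, $\mathfrak h$ lies in $\hat A_n^{\le2}+\operatorname{span}\mathcal G$. ∎

## IV. Finite-dimensional Lie algebras containing a non-resonant free Hamiltonian

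From here on the degree is standard, except in Appendix A. For $k\in\mathbb Z^n$ put $|k|=\sum_j|k_j|$ and
$$a^{[k]}:=\prod_{k_j>0}(a_j^\dagger)^{k_j}\prod_{k_j<0}a_j^{-k_j}.$$
Write $N=(N_1,\dots,N_n)$. Every polynomial $g$ satisfies $g(N)a^{[k]}=a^{[k]}g(N+k)$. Every $x\in A_n$ has a unique expansion
$$x=\sum_k a^{[k]}f_k(N) \tag{5}$$
with polynomials $f_k$. Its *support* is the set of $k$ with $f_k\ne0$.

**Definition 10.** For $\mathcal G\subseteq\hat A_n$, let $\Lambda\subseteq\mathbb R^n$ be the real span of the supports of its elements. Let $\mathcal R$ be the algebra of polynomials $g(N)$ with $g(N+k)=g(N)$ for all $k\in\Lambda$. We call $\omega\in\mathbb R^n$ *non-resonant* for $\mathcal G$ if $k\mapsto\omega\cdot k$ is injective on the support of each element of $\mathcal G$.

A combination $\sum_jc_jN_j$ commutes with all controls exactly when $c\perp\Lambda$. Thus $\mathcal R$ consists of the polynomials in these conserved charges. For controls of degree at most $D$, non-resonance holds whenever $\omega\cdot k\ne0$ for $0<|k|\le2D$.

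**Theorem 11** (Explicit criterion). *Let $H=\sum_j\omega_jN_j+c$ and let $\mathcal G\subseteq\hat A_n$ be finite. Assume that $\omega$ is non-resonant for $\mathcal G$, or that $\mathcal G$ contains every $iN_j$. Then $\mathfrak g=\langle\{iH\}\cup\mathcal G\rangle_{\rm Lie}$ is finite dimensional if and only if the expansion (5) of every control satisfies:*

1. *$f_k=0$ for $|k|\ge3$;*
2. *$f_k$ is constant for $|k|=2$;*
3. *$f_k\in\mathcal R$ for $|k|=1$;*
4. *$f_0$ is the sum of an element of $\mathcal R$ and a linear form in $N$.*

*Proof.* **Necessity.** Let $L=\mathfrak g\oplus i\mathfrak g$ be finite dimensional. The terms in (5) belong to distinct eigenvalues of $\operatorname{ad}H$, or to distinct joint eigenvalues of the $\operatorname{ad}N_j$. Hence each term of each control lies in $L$.

Let $X=a^{[k]}f(N)$ be such a term, with $k\ne0$ and $f\ne0$. For any polynomial $g$,
$$(\operatorname{ad}g(N))^sX=X\,\big(g(N+k)-g(N)\big)^s .$$
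Since degrees in $L$ are bounded, we obtain
$$g(N)\in L\quad\Longrightarrow\quad g(N+k)-g(N)\text{ is constant.} \tag{6}$$

We have $X^\dagger X=\phi(N)$ with $\phi=\bar ff\,\pi_k$. Here $\pi_k=(a^{[k]})^\dagger a^{[k]}$ is a product of $|k|$ factors $N_j+\text{const}$, each with $k_j\ne0$. From $XX^\dagger X=X\phi(N)=\phi(N-k)X$ we get $XX^\dagger=\phi(N-k)$. Therefore
$$[X^\dagger,X]=\phi(N)-\phi(N-k)\in L .$$
By (6), the second difference of $\phi$ along $k$ is constant. Thus $\phi(N+tk)$ has degree at most two in $t$, and its coefficient of $t^2$ does not depend on $N$.

That degree in $t$ equals $|k|+2\deg_tf(N+tk)$. It follows that $|k|\le2$ and that $f$ is invariant along $k$. If $|k|=2$, the coefficient of $t^2$ is a non-zero multiple of $\bar ff$, so $f$ is constant. This proves conditions 1 and 2.

If $|k|=1$, then $[X^\dagger,X]=\pm\bar ff\in L$. Let $l\ne0$ belong to the support of any control. By (6) applied to $l$, the polynomial $(\bar ff)(N+tl)$ has degree at most one in $t$. This degree is even, so it is zero. Hence $f\in\mathcal R$, which is condition 3.

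Finally, (6) applied to $f_0$ shows that its derivative along each such $l$ is constant. Its derivative along $\Lambda$ is therefore given by a linear form on $\Lambda$. Extend this form to $\mathbb R^n$ and subtract it from $f_0$. The remainder lies in $\mathcal R$, which is condition 4.

**Sufficiency.** Let $\mathcal Q$ be the span of $1$, the $N_j$, and the $a^{[k]}$ with $k\in\Lambda$ and $|k|=2$. Let $\mathcal V$ be the span of the $a^{[k]}$ with $k\in\Lambda$ and $|k|=1$. Supports add under multiplication, so
$$[\mathcal Q,\mathcal Q]\subseteq\mathcal Q,\qquad[\mathcal Q,\mathcal V]\subseteq\mathcal V,\qquad[\mathcal V,\mathcal V]\subseteq\mathbb C .$$
Moreover, $\mathcal R$ commutes with $\mathcal Q$ and $\mathcal V$.

Let $F\subseteq\mathcal R$ be spanned by $1$ and the finitely many elements of $\mathcal R$ that occur in conditions 3 and 4. Then $\mathcal Q+F\mathcal V+F^2$, where products denote spans of products, is a finite-dimensional Lie algebra containing $H$ and $\mathcal G$. ∎

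For $n=1$, every $\omega\ne0$ is non-resonant, and $\Lambda$ is $\{0\}$ or $\mathbb R$. The criterion then says that the controls are all polynomials in $N$ or are all of degree at most two. This is the core result of [3].

**Example 12.** Take non-resonant frequencies and the controls
$$i(a_1a_2+a_1^\dagger a_2^\dagger),\qquad i(N_1-N_2)q_3,\qquad i(N_1-N_2)^2 .$$
Here $\mathcal R=\mathbb C[N_1-N_2]$, so the algebra is finite dimensional. If the controls are split into monomials, the term $iN_1q_3$ violates condition 3 and the algebra becomes infinite dimensional. A test applied to the individual monomials therefore cannot detect this example.

## V. Finite-dimensional Lie algebras of a single mode

### A. Basic tools

We use the following algebras over $\mathbb R$ or $\mathbb C$, listing only the non-zero brackets.

- $\mathcal L_r$, for $r\ge2$, has basis $e,y_0,\dots,y_{r-1}$ with $[e,y_s]=y_{s-1}$ for $s\ge1$. The Heisenberg algebra is $\mathfrak h_1=\mathcal L_2$.
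- $\tilde{\mathcal L}_r$ is obtained by adjoining $h$ with $[h,e]=e$ and $[h,y_s]=-sy_s$.
- $\mathfrak r(j_1,\dots,j_r)$, for integers $0\le j_1<\dots<j_r$ with $j_r>0$, has basis $h,y_1,\dots,y_r$ with $[h,y_s]=j_sy_s$.
- $\mathfrak{wh}_2$ has basis $h,e_1,e_2,z$ with $[h,e_1]=-e_2$, $[h,e_2]=e_1$ and $[e_1,e_2]=z$.

We rely on three published facts.

**(F1)** The centralizer of a non-scalar element of $A_1$ is commutative [12]. Hence an element that commutes with two non-commuting elements is a scalar.

**(F2)** Every non-abelian finite-dimensional complex Lie subalgebra of $A_1$ is isomorphic to $\mathfrak{sl}_2$, $\mathfrak{sl}_2\oplus\mathbb C$, $\mathfrak{sl}_2\ltimes\mathfrak h_1$, $\mathcal L_r$, $\tilde{\mathcal L}_r$ or $\mathfrak r(j_1,\dots,j_r)$ [11, Theorem 1.1 and Section 3].

**(F3)** Let $X_1,X_2\in A_1$ be non-zero and commute. If $[h,X_s]=\lambda_sX_s$ for some $h\in A_1$ and positive integers $\lambda_1,\lambda_2$, then $X_1^{\lambda_2}$ is a scalar multiple of $X_2^{\lambda_1}$ [11, Lemma 4.18].

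### B. Finiteness for an arbitrary drift

**Theorem 13.** *Any two elements of a finite-dimensional Lie subalgebra of $A_1$ satisfy*
$$\deg[x,y]\le\max\{\deg x,\deg y\}.$$
*Consequently, a set $\mathcal G\subseteq\hat A_1^{\le D}$ generates a finite-dimensional algebra if and only if $\langle\mathcal G\rangle_{\rm Lie}\subseteq\hat A_1^{\le D}$.*

The drift is simply counted among the elements of $\mathcal G$. The procedure of Corollary 8, with $D$ in place of $D^*$, thus decides Q for every single-mode Hamiltonian.

*Proof.* Assume $[x,y]\ne0$, put $D=\max\{\deg x,\deg y\}$, and let $L$ be the complex algebra generated by $x$ and $y$. We may replace $x,y$ by any basis of their span, since this preserves $D$ and rescales $[x,y]$. By (F1), central elements of $L$ are scalars. We go through the list (F2).

**Case 1: $L\cong\mathfrak r(j_1,\dots,j_r)$.** We may take $y=\sum_sc_sy_s$, and then $[x,y]$ is a multiple of $\sum_sj_sc_sy_s$. If $j_1=0$, then $y_1$ is a scalar. The remaining $y_s$ are not scalars, and by (F3) their degrees are proportional to $j_s$. So the $y_s$ have pairwise distinct degrees, which gives $\deg[x,y]\le\deg y$.

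**Case 2: $L\cong\mathcal L_r$ or $\tilde{\mathcal L}_r$.** Rescale the $y_s$ so that the central element is $y_0=1$. Put $P=e$ and $Q=y_1$, so that $[P,Q]=1$.

If $y_{s-1}=g'(Q)$ for a polynomial $g$, then $y_s-g(Q)$ commutes with $P$ and $Q$, and is therefore a scalar. By induction, every $y_s$ is a polynomial in $Q$. For $\tilde{\mathcal L}_r$, the element $h+PQ$ also commutes with $P$ and $Q$. Hence every element of $L$ has the form $P\ell(Q)+u(Q)$, with $\ell$ affine and $u$ a polynomial.

After a change of basis in the span of $x$ and $y$, one of two situations occurs.

- One has $y=v(Q)$ and $x=P\ell(Q)+u(Q)$. Then $[x,y]=\ell(Q)v'(Q)$ has degree at most $\deg y$.
- One has $y=P+v(Q)$ and $x=PQ+u(Q)$. Then $x=yQ+w(Q)$ for a polynomial $w$, and $\deg w(Q)\le D+\deg Q$. Hence $[x,y]=-y-w'(Q)$ has degree at most $D$.

**Case 3: $L\cong\mathfrak{sl}_2$ or $\mathfrak{sl}_2\oplus\mathbb C$.** After subtracting scalars, $x$ and $y$ span a plane in $\mathfrak{sl}_2$ that is not a subalgebra. This plane is the Killing-orthogonal complement of a line. The line is not nilpotent, because the plane would then be a Borel subalgebra.

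We may therefore take $x,y$ and $z=[x,y]$ to be a standard triple, with $[z,x]=2x$ and $[z,y]=-2y$. The Casimir element $z^2+2xy+2yx$ is a scalar by (F1). Thus $2\deg z\le\deg x+\deg y\le2D$.

**Case 4: $L\cong\mathfrak{sl}_2\ltimes\mathfrak h_1$.** The ideal $\mathfrak h_1$ is spanned by $1,P,Q$ with $[P,Q]=1$. Its derivations that annihilate $1$ form a five-dimensional space, and they are induced by $P,Q,P^2,PQ,Q^2$. By (F1) and a dimension count,
$$L=\operatorname{span}\{1,P,Q,P^2,PQ,Q^2\}.$$
After a linear change of $P$ and $Q$ that preserves $[P,Q]=1$, either $\deg Q<\deg P$, or the degrees agree and $\sigma(P),\sigma(Q)$ are linearly independent. Every element of $L$ has degree at most $2\deg P$.

In the first situation, the elements of smaller degree form $\operatorname{span}\{1,P,Q,PQ,Q^2\}$. In the second they form $\operatorname{span}\{1,P,Q\}$, because a non-zero binary quadratic form is a product of two non-zero linear forms. Both spaces are proper subalgebras. Since $x$ and $y$ generate $L$, we conclude that $D=2\deg P\ge\deg[x,y]$.

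This proves the inequality. It shows that the elements of degree at most $D$ in a finite-dimensional algebra form a subalgebra, which gives the second claim. ∎

### C. Solvable realizable Lie algebras

The next theorem was conjectured in [3]. Together with the nilpotent and non-solvable cases treated there, it completes the list of finite-dimensional subalgebras of $\hat A_1$ up to isomorphism.

**Theorem 14.** *A finite-dimensional solvable, non-nilpotent real Lie algebra embeds in $\hat A_1$ if and only if it is isomorphic to $\tilde{\mathcal L}_r$, $\mathfrak r(j_1,\dots,j_r)$ or $\mathfrak{wh}_2$.*

*Proof.* As noted in [3], these algebras are realizable. One can take the spans of
$$\{i(qp+pq),\,ip,\,i,\,iq,\dots,iq^{r-1}\},\qquad\{i(qp+pq),\,iq^{j_1},\dots,iq^{j_r}\},\qquad\{iN,\,iq,\,ip,\,i\}.$$

Conversely, let $\mathfrak g\subseteq\hat A_1$ be finite dimensional, solvable and not nilpotent. By (F2), $L=\mathfrak g\oplus i\mathfrak g$ is a complex $\tilde{\mathcal L}_r$ or $\mathfrak r(j_1,\dots,j_r)$. Its nilradical $\mathfrak n$ is spanned by the basis vectors other than $h$. The nilradical is invariant under the conjugation that fixes $\mathfrak g$, so it is the complexification of $\mathfrak g\cap\mathfrak n$.

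Choose $x\in\mathfrak g$ with $x\in ch+\mathfrak n$ and $c\ne0$. On $\mathfrak n$, the map $\operatorname{ad}x$ is triangular in the basis $(y_0,\dots,y_{r-1},e)$ or $(y_1,\dots,y_r)$, respectively. Its eigenvalues are simple and form the set $c\Sigma$, where
$$\Sigma=\{1,0,-1,\dots,-(r-1)\}\qquad\text{or}\qquad\Sigma=\{j_1,\dots,j_r\}.$$
The map is real, so $\bar c\,\Sigma=c\,\Sigma$. Hence $\bar c/c$ is real of modulus one, and $c$ is real or imaginary.

Suppose $c$ is real, and rescale to $c=1$. The eigenvectors can be chosen in $\mathfrak g$. For $L\cong\mathfrak r(j_1,\dots,j_r)$, they form the required real basis together with $x$.

For $L\cong\tilde{\mathcal L}_r$, let $e',y'\in\mathfrak g$ be eigenvectors for $1$ and $-(r-1)$. By triangularity, $e'$ has a non-zero $e$-component. Likewise, $y'$ lies in the abelian ideal spanned by the $y_s$ and has a non-zero $y_{r-1}$-component. The vectors $y'_s:=(\operatorname{ad}e')^{r-1-s}y'$ are therefore non-zero and commute, and $[x,y_s']=-sy_s'$. Together with $x$ and $e'$, they satisfy the relations of $\tilde{\mathcal L}_r$.

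Suppose $c$ is imaginary. Then $\Sigma=-\Sigma$, which forces $L\cong\tilde{\mathcal L}_2$. Rescale to $c=i$. On the real Heisenberg algebra $\mathfrak g\cap\mathfrak n$, the map $\operatorname{ad}x$ has eigenvalues $0,\pm i$. So a complement of the center has a real basis with $[x,e_1]=-e_2$ and $[x,e_2]=e_1$. The element $[e_1,e_2]$ is non-zero and central, and $\mathfrak g\cong\mathfrak{wh}_2$. ∎

## VI. Considerations

### A. Sharpness of the core result

**Example 15** (The bound $2D-2$ is attained for every $D\ge3$). Let $H=N_1+2N_2+N_3$. For $D=2k+1$ put $f=N_1^k$. For $D=2k+4$ put
$$f=(N_1+2N_2)^k\big((a_1^\dagger)^2a_2+a_1^2a_2^\dagger\big).$$
In both cases $f$ is hermitian, has degree $D-1$ and commutes with $H$. The single control $ifq_3$ has degree $D$ and gives
$$\mathfrak g=\operatorname{span}\{iH,\ ifq_3,\ ifp_3,\ if^2\},\qquad \deg f^2=2D-2 .$$
For even $D$, the control violates condition 1 of Theorem 11. That theorem therefore needs its hypothesis on the frequencies.

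**Example 16** (Confinement cannot be dropped). Take no drift and the cubic controls $iq_j^2p_{j+1}=q_j^2\partial_{j+1}$ for $1\le j<n$. These polynomial vector fields are invariant under the scalings $q_j\mapsto t^{2^{j-1}}q_j$. The invariant polynomial fields form a finite-dimensional Lie algebra. For $2\le j<n$,
$$\big(\operatorname{ad}(q_1^s\partial_j)\big)^2(q_j^2\partial_{j+1})=2q_1^{2s}\partial_{j+1}.$$
The generated algebra thus contains $q_1^{2^{n-1}}\partial_n$, which has degree $2^{n-1}+1$. Without confinement, no bound in terms of $D$ alone holds for all $n$.

### B. What remains open

We do not decide Q for several modes without a confining drift. For resonant or anharmonic drifts, our answer is an algorithm and not a list of normal forms. In particular, we do not know whether a finite-dimensional algebra containing a resonant free Hamiltonian always has a Levi factor consisting of quadratic operators.

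## VII. Conclusions

A confining drift forces a sharp bound on the degrees in any finite-dimensional bosonic dynamical Lie algebra. Finiteness is therefore decidable for arbitrary polynomial controls and any number of modes, including the cases left undetermined in [4]. For non-resonant or tunable frequencies, the admissible controls are sums of quadratic terms, polynomials in conserved charges, and displacements whose amplitudes are polynomials in those charges. For one mode, both the decision problem and the classification up to isomorphism are settled without any assumption on the drift.

## Appendix A: Proof of Proposition 4

Write $z=(q,p)$ and $dz=(2\pi)^{-n}dq\,dp$. Put
$$\rho(z)=\sum_j\big(|q_j|^{1/u_j}+|p_j|^{1/v_j}\big),\qquad s=\sum_j(u_j+v_j).$$
The dilation $\delta_t(z)=(t^{u_j}q_j,\,t^{v_j}p_j)$ multiplies $\rho$ by $t$ and volumes by $t^s$. A polynomial of degree $d$ is $O((1+\rho)^d)$. Since $H$ is confining, $c\rho^m\le\sigma(H)\le C\rho^m$. Here and below, $c$ and $C$ denote positive constants that do not depend on $z$ or $\beta$.

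**Spectrum.** We use [13, Theorem 26.3]. Suppose a formally self-adjoint operator has a symbol $b$ that satisfies, for large $|z|$,
$$c|z|^{m_0}\le|b(z)|\le C|z|^{m_1},\qquad|\partial^\alpha b(z)|\le C_\alpha|b(z)|\,|z|^{-\varepsilon|\alpha|},$$
with $m_0>0$ and $0<\varepsilon\le1$. Then $L^2(\mathbb R^n)$ has an orthonormal basis of Schwartz eigenfunctions of that operator.

The symbol of $H$ has modulus comparable to $\rho^m$ for large $|z|$, and each derivative lowers its degree by at least one. The hypotheses hold with $m_0=m/w$, $m_1=m$ and $\varepsilon=1/w$, where $w$ is the largest weight. Let $\psi_k$ be the resulting basis, with eigenvalues $E_k$. We interpret the Gibbs state as
$$\langle X\rangle_\beta=Z(\beta)^{-1}\sum_ke^{-\beta E_k}\langle\psi_k|X\psi_k\rangle,\qquad Z(\beta)=\sum_ke^{-\beta E_k}.$$

**Symbols.** Let $|z\rangle$ be the normalized coherent states. Every $X\in A_n$ has a normal symbol $X^\flat(z)=\langle z|X|z\rangle$ and an anti-normal symbol $X^\sharp$. The latter satisfies
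$$\langle\psi|X\psi\rangle=\int X^\sharp(z)\,|\langle z|\psi\rangle|^2\,dz$$
for Schwartz functions $\psi$. Changing the operator ordering adds only derivatives of the symbol. Both symbols therefore equal $\sigma(X)$ plus terms of lower degree.

Adding a constant to $H$ changes neither the Gibbs state nor $\operatorname{ad}H$. We may thus assume $H^\sharp\ge c\rho^m$, so that all $E_k\ge0$.

**Partition function.** The numbers $|\langle z|\psi_k\rangle|^2$ form a probability density in $z$ for fixed $k$, under which $H^\sharp$ has mean $E_k$. For fixed $z$ they form a probability distribution in $k$, under which $E_k$ has mean $H^\flat(z)$. Jensen's inequality in each variable gives the Berezin–Lieb inequalities [14]
$$\int e^{-\beta H^\flat}dz\le Z(\beta)\le\int e^{-\beta H^\sharp}dz .$$
By scaling, $c\beta^{-s/m}\le Z(\beta)\le C\beta^{-s/m}$ for $0<\beta\le1$.

**Moments.** Define the probability density
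$$h_\beta(z)=Z(\beta)^{-1}\sum_ke^{-\beta E_k}|\langle z|\psi_k\rangle|^2 .$$
It satisfies $h_\beta\le Z(\beta)^{-1}\le C\beta^{s/m}$.

Fix an integer $l\ge1$. We have $(H^l)^\sharp\ge c\rho^{lm}-C$ and $E^le^{-\beta E}\le C\beta^{-l}e^{-\beta E/2}$ for $E\ge0$. Hence
$$\int\rho^{lm}h_\beta\,dz\le C\big(1+\langle H^l\rangle_\beta\big)\le C\Big(1+\beta^{-l}\,\frac{Z(\beta/2)}{Z(\beta)}\Big)\le C\beta^{-l}.$$
In particular, the series defining $\langle X\rangle_\beta$ converges absolutely and equals $\int X^\sharp h_\beta\,dz$.

**Proof of (a).** Put $t=\beta^{-1/m}$ and $d\nu_\beta=t^sh_\beta(\delta_tz)\,dz$. By the last two bounds, the probability measures $\nu_\beta$ have uniformly bounded densities, and each of their moments is bounded uniformly in $\beta$. For $X\ne0$ of degree $d$, it follows from (1) that
$$t^{-2d}\langle X^\dagger X\rangle_\beta=\int|\sigma(X)|^2\,d\nu_\beta+O(1/t).$$
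The integral is bounded above by the moment bounds.

For a lower bound, choose a ball $\mathcal B$ with $\nu_\beta(\mathcal B)\ge3/4$ for all $\beta$. The zero set of $\sigma(X)$ has volume zero, and the densities are uniformly bounded. So there is an $\eta>0$ such that
$$\nu_\beta\{z\in\mathcal B:|\sigma(X)(z)|<\eta\}\le1/4\quad\text{for all }\beta .$$
The integral is therefore at least $\eta^2/2$, which proves (a).

By (a), $X\psi_k\ne0$ for some $k$. Hence $(X,X)_\beta=Z(\beta)^{-1}\sum_ke^{-\beta E_k}\|X\psi_k\|^2$ is positive for every $\beta$, and $(\cdot,\cdot)_\beta$ is an inner product.

**Proof of (b).** Write $X_{lk}=\langle\psi_l|X\psi_k\rangle$. If $[H,X]=\lambda X$, then $X_{lk}\ne0$ implies $E_l=E_k+\lambda$. Therefore
$$Z(\beta)\langle XY\rangle_\beta=\sum_{k,l}e^{-\beta E_l}X_{lk}Y_{kl}=e^{-\beta\lambda}\sum_{k,l}e^{-\beta E_k}Y_{kl}X_{lk}=e^{-\beta\lambda}Z(\beta)\langle YX\rangle_\beta .$$
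The order of summation is irrelevant, because Cauchy–Schwarz bounds the sum of the absolute values by $Z(\beta)\|X^\dagger\|_\beta\|Y\|_\beta$. This proves (2). ∎
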